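\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\NP}{\textbf{NP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ch}{ch}

\title{\bf A Short Proof of Approximation Lower Bounds\\ for TSP with Bounded Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the reductions of Karpinski and Schmied from the
Hybrid problem to the symmetric and asymmetric TSP with metric bounds $2$
and $4$. One directed graph and one counting argument serve all four
problems. The same argument also improves the four resulting lower bounds.
\end{abstract}

\section{Introduction}
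We begin with the problems and the bounds known for them.

\subsubsection*{Traveling Salesperson (TSP) Problem}
The TSP asks for a shortest tour through all points of a finite metric space.
In the \emph{$(1,B)$--TSP problem}, the distances between distinct points lie
in $\{1,\ldots,B\}$. Already for $B=2$ there is no approximation scheme unless
$\mathbf{P}=\mathbf{NP}$, as Papadimitriou and Yannakakis~\cite{PY93} showed.
Improving on Engebretsen and Karpinski~\cite{EK06}, Karpinski and
Schmied~\cite{KS12} obtained the lower bounds $535/534$ for $B=2$ and $337/336$
for $B=4$. Liu, Spalding-Jamieson and Zheng~\cite{LSZ26} recently raised the
first bound to $2639/2634$ by applying the reduction of~\cite{KS12} to a better
amplifier. Stronger bounds are known for unbounded
metrics~\cite{KLS15,CC19,NRT25}.

\subsubsection*{Asymmetric Traveling Salesperson (ATSP) Problem}
Dropping the symmetry of the distances, while keeping the triangle inequality,
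gives the ATSP and the \emph{$(1,B)$--ATSP problem}. The lower bounds
of~\cite{KS12} are $207/206$ for $B=2$ and $141/140$ for $B=4$. For the
unbounded case, Karpinski, Lampis and Schmied~\cite{KLS15} proved $75/74$.

\subsubsection*{Maximum Asymmetric Traveling Salesperson (MAX-ATSP) Problem}
The \emph{MAX--$(0,1)$--ATSP problem} asks for a heaviest tour in a complete
digraph with arc weights $0$ and $1$. Here~\cite{KS12} gives the bound
$206/205$.

\subsubsection*{Overview of Known Lower Bounds and Our Results}
We reprove the two main theorems of~\cite{KS12} from the same starting point.
Our instances are no larger, and three of the four are smaller, which gives
Corollary~\ref{cor:main}. Starting instead from the instances of~\cite{KLS15}
gives Theorem~\ref{thm:biwheel}.

\begin{figure}[h]
\centering\small
\begin{tabular}{||l|c|c|c|c|c||}
\hline\hline
 & $(1,2)$--ATSP & $(1,4)$--ATSP & $(1,2)$--TSP & $(1,4)$--TSP & MAX--$(0,1)$\\
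\hline
\cite{KS12} & $207/206$ & $141/140$ & $535/534$ & $337/336$ & $206/205$\\
\cite{LSZ26} & & & $2639/2634$ & & \\
\hline
Corollary~\ref{cor:main} & $169/168$ & $115/114$ & $505/504$ & $337/336$ & $168/167$\\
Theorem~\ref{thm:biwheel} & $157/156$ & $109/108$ & $469/468$ & $313/312$ & $156/155$\\
\hline\hline
\end{tabular}
\caption{Approximation within any smaller constant is \NP-hard.}
\end{figure}

\section{Preliminaries}
A \emph{tour} of a graph or digraph is any cyclic ordering of its vertices.
A \emph{step} of the tour is a pair of consecutive vertices, and a \emph{jump}
is a step that is not an edge or arc. Give distance $1$ to the edges or arcs
and distance $2$ to all other pairs. This defines an instance of the
$(1,2)$--TSP or $(1,2)$--ATSP problem on the vertex set $V$, in which a tour
with $j$ jumps has length $|V|+j$.

\section{Related Work}

\subsection{Hybrid Problem}
An instance $\cH$ of the \emph{Hybrid problem} is a system of linear equations
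mod~$2$, of which $m_2$ have two variables and $m_3$ have three. In the
instances of Berman and Karpinski, the variables are divided into $n$
\emph{circles}. A circle has variables $x_1,\ldots,x_{7t}$ for some $t\geq1$.
Those whose index is divisible by $7$ are \emph{contacts}, and the others are
\emph{checkers}. The equations are the following.
\begin{itemize}
\item Each circle has the \emph{circle equations} $x_i\oplus x_{i+1}=0$, with
indices mod $7t$.
\item Each circle has a perfect matching on its checkers, and a
\emph{matching equation} $x_i\oplus x_j=0$ for every matched pair.
\item There are $m_3$ equations $x\oplus y\oplus z=b$ on contacts, and each
contact occurs in exactly one of them. Negations are absorbed into
$b\in\{0,1\}$.
\end{itemize}
We write $m=m_3$. There are $3m$ contacts and $18m$ checkers, so $m_2=30m$.

The following theorem, which rests on H{\aa}stad~\cite{H01}, is the only
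outside result needed for our main theorems. We use the formulation
in~\cite[Section~7]{KS13}.

\begin{theorem}[Berman and Karpinski~\cite{BK99}]\label{thm:hybrid}
For every $\eps\in(0,1/4)$ there is a family of instances of the above form,
with the following properties.
\begin{enumerate}
\item[$(i)$] Every assignment can be made constant on each circle without
increasing the number of unsatisfied equations.
\item[$(ii)$] It is \NP-hard to decide whether some assignment leaves at most
$\eps m$ equations unsatisfied or all assignments leave at least
$(1/2-\eps)m$ unsatisfied. This holds even if $n\leq\eps m$.
\end{enumerate}
\end{theorem}
\noindent
As usual, $n\leq\eps m$ is obtained by repeating the equations of H{\aa}stad's
system before the circles are built.

\subsection{Approximation Hardness of TSP Problems}
The reductions of~\cite{EK06,KS12} are built from small \emph{parity graphs}
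that have two intended traversals. In~\cite{KS12}, a tour is first made to use
only these traversals, by an exhaustive argument that is needed anew for each
of the four metrics. It is then modified further in a case analysis for each
type of equation.

We keep several ideas from this work. Parity graphs, the graph testing that an
even number of them is visited, and the counting of endpoints of jumps are
found in~\cite{EK06}. The encoding of a circle by two opposite routes, the
division of the tour into an inner and an outer loop, and the use of cheaper
arcs inside parity graphs for $B=4$ are from~\cite{KS12}. The idea that circle
equations need no gadgets of their own is from~\cite{KLS15}. The passage from
digraphs to graphs is the vertex splitting of Karp~\cite{K72}.

Three things are different here. A parity count replaces all modifications of
tours in the digraph. The two routes of a circle are coupled crosswise along
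the matching, which makes the digraph small enough for plain vertex splitting
to give the symmetric results. Finally, we complete each three-vertex path to
a triangle, after which the case $B=4$ follows from a formula.

\section{Our Contribution}
\begin{definition}
A TSP or ATSP instance \emph{simulates $\cH$ with base $L$ and penalty
$\lambda$} if the following holds.
\begin{enumerate}
\item[$(a)$] If some assignment leaves at most $u$ equations of $\cH$
unsatisfied, then some tour has length at most $L+\lambda u$.
\item[$(b)$] From any tour, of length $L+\lambda u$ say, one can compute in
polynomial time an assignment that leaves at most $u$ equations unsatisfied.
\end{enumerate}
\end{definition}

In the next two theorems, $\cH$ is an instance from Theorem~\ref{thm:hybrid}
and $K\geq0$ is an integer. The constructions take time polynomial in $K$ and
the size of $\cH$.

\begin{theorem}\label{thm:atsp}
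One can construct instances simulating $\cH$
\begin{enumerate}
\item[$(i)$] of the $(1,2)$--ATSP problem, with base $84m+n+K$ and penalty $1$;
\item[$(ii)$] of the $(1,4)$--ATSP problem, with base $114m+2n+2K$ and
penalty $2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:tsp}
One can construct instances simulating $\cH$
\begin{enumerate}
\item[$(i)$] of the $(1,2)$--TSP problem, with base $252m+3n+K$ and
penalty $1$;
\item[$(ii)$] of the $(1,4)$--TSP problem, with base $336m+4n+2K$ and
penalty $2$.
\end{enumerate}
\end{theorem}

The padding parameter $K$ serves only to recover Theorems~5 and~6
of~\cite{KS12} exactly. Since $m_2=30m$, the respective choices
$K=19m+1$, $13m+1$, $15m+1$ and $n+1$ give their bases
\begin{align*}
&3m_2+13m_3+n+1, && 4m_2+20m_3+2n+2,\\
&8m_2+27m_3+3n+1, && 10m_2+36m_3+6n+2.
\end{align*}
Unlike~\cite{KS12}, we use property $(i)$ of the Berman--Karpinski instances
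in proving $(a)$. It plays no role in $(b)$.

\begin{corollary}\label{cor:main}
It is \NP-hard to approximate the $(1,2)$--ATSP, $(1,4)$--ATSP, $(1,2)$--TSP,
$(1,4)$--TSP and MAX--$(0,1)$--ATSP problems within any constant less than
$169/168$, $115/114$, $505/504$, $337/336$ and $168/167$, respectively.
\end{corollary}
\begin{proof}
Take $K=0$, so that the base is $cm+O(n)$ with $c=84$, $114$, $252$ or $336$.
By Theorem~\ref{thm:hybrid}, it is \NP-hard to distinguish optimum at most
$(c+O(\eps))m$ from optimum at least $(c+\lambda/2-O(\eps))m$. The ratio tends
to $1+\lambda/(2c)$ as $\eps\to0$. For the last problem, replace the distances
$2$ in the $(1,2)$--ATSP instance by weight $0$. A tour of length $L+u$ then
has weight $L-u$, and the ratio tends to $84/(84-1/2)$.
\end{proof}

\begin{theorem}\label{thm:biwheel}
Corollary~\ref{cor:main} remains true with the constants $157/156$, $109/108$,
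$469/468$, $313/312$ and $156/155$.
\end{theorem}

\section{Approximation Hardness of the $(1,2)$--ATSP Problem}

\subsection{Main Ideas}
Each circle becomes a pair of routes, called rails, and an intended tour takes
one rail of each pair. The following definition records how rails interact.

\begin{definition}
A \emph{rail system} consists of $n$ pairs of \emph{rails} $R^l_0,R^l_1$.
A rail is a sequence of at least three \emph{stops}, and two consecutive stops
form a \emph{link}. The stops are partitioned into \emph{couples} and $m\geq1$
\emph{triples}. A couple has one stop on each rail of some pair. The two first
stops of a pair form a couple, and so do the two last stops. These couples are
\emph{outer}, and all others are \emph{inner}.

A \emph{marking} declares every stop \emph{on} or \emph{off}, so that each
couple and each triple has an odd number of stops on. A link is \emph{broken}
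if one of its stops is on and the other is off.
\end{definition}

We show that a tour with $j$ jumps yields a marking with at most $2j$ broken
links, and that such a marking yields an assignment with at most $j$
unsatisfied equations. The first of these steps works for every rail system.

\subsection{Constructing $D_\cH$ from a Hybrid Instance $\cH$}

\subsubsection*{The Rail System of $\cH$}
Consider the $l$-th circle. List its variables in order, writing each contact
twice in succession, and number the entries as \emph{positions} $1,\ldots,N$.
Add two further positions $0$ and $N+1$. Let $\mu$ be the involution that
swaps the positions of matched checkers, swaps $0$ with $N+1$, and fixes the
positions of contacts.

Both rails get one stop for every position, $R^l_1$ in increasing order and
$R^l_0$ in decreasing order. The stop of $R^l_1$ at $p$ is coupled with the
stop of $R^l_0$ at $\mu(p)$.

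For every equation $x\oplus y\oplus z=b$, each of the three contacts gets an
\emph{extra stop} between its two positions, on the rail $R^l_b$ of its circle.
These three stops form a triple. Note that
\begin{equation}\label{eq:odd}
x\oplus y\oplus z=b\quad\Longleftrightarrow\quad
\text{an odd number of $x,y,z$ equal $b$}.
\end{equation}
The system has $m$ triples and $18m+2\cdot3m=24m$ inner couples.

\subsubsection*{The Digraph of a Rail System}
A \emph{parity graph} has three vertices $v^0,v^\bot,v^1$ and all six arcs
between them. Its \emph{$b$-traversal} is the path $v^{1-b}\to v^\bot\to v^b$.
We take vertices $h_1,\ldots,h_{n+1}$ and give the stops entries and exits as
follows.
\begin{itemize}
\item The first stops of the $l$-th pair have exit $h_l$, and the last stops
have entry $h_{l+1}$.
\item Each inner couple gets one parity graph. Its stop on $R^l_b$ has entry
$v^{1-b}$ and exit $v^b$.
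\item Each stop of a triple gets its own parity graph, with entry $v^0$ and
exit $v^1$.
\end{itemize}
Every link becomes an arc from the exit of its earlier stop to the entry of its
later stop. Different links give different arcs, and we identify links with
their arcs.

A triple with parity graphs $P_1,P_2,P_3$ also gets vertices $w_0,w_1,w_2,w_3$
and the \emph{equation arcs}
\begin{equation}\label{eq:arcs}
w_{i-1}\to w_i,\qquad w_{i-1}\to P_i\to P_{i+1}\to w_i\qquad(i=1,2,3).
\end{equation}
Indices of parity graphs are taken mod $3$. Equation arcs enter a parity graph
at $v^1$ and leave it at $v^0$, opposite to the links. The triples are chained
in some order: $w_0$ of the first triple is $h_{n+1}$, each further $w_0$ is
the preceding $w_3$, and $w_3$ of the last triple is $h_1$.

With $q$ inner couples, this digraph has $q+3m$ parity graphs and $3q+12m+n$
vertices. For the rail system of $\cH$ we call it $D_\cH$. It has $27m$ parity
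graphs and $84m+n$ vertices.

\begin{lemma}\label{lem:even}
Regard $P_1,P_2,P_3$ as single vertices. Every simple path from $w_0$ to $w_3$
that uses only the arcs~\eqref{eq:arcs} and contains $w_1$ and $w_2$ contains
zero or two of the $P_i$.
\end{lemma}
\begin{proof}
From $w_i$, the path either goes directly to $w_{i+1}$ or passes $r\geq1$
parity graphs and arrives at the $w_k$ with $k\equiv i+r-1\pmod3$. The order
$w_0,w_2,w_1,w_3$ is impossible, as each of its three pieces would need $r=3$.
In the order $w_0,w_1,w_2,w_3$, each piece contains zero or two parity graphs,
and only three are available.
\end{proof}

\subsection{Constructing a Tour from an Assignment}
\begin{proposition}\label{prop:tour}
In a rail system, choose one rail from each pair. If exactly $u$ triples have
an even number of stops on chosen rails, then the digraph has a tour with at
most $u$ jumps.
\end{proposition}
\begin{proof}
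Follow the chosen rails from $h_1$ to $h_{n+1}$, passing each stop on the way
by the traversal from its entry to its exit. This visits the parity graph of
every inner couple exactly once. Return to $h_1$ along the paths
$w_0\to w_1\to w_2\to w_3$ of the triples.

Suppose that $r\geq1$ parity graphs of a triple have not been visited. They
are $P_i,\ldots,P_{i+r-1}$ for some $i\in\{1,2,3\}$. Insert their
$0$-traversals, in this order, between $w_{i-1}$ and $w_i$. All new steps are
arcs except possibly the last, and the last is an arc if $r=2$. So only triples
with odd $r$ contribute a jump, one each, and there are $u$ of them.
\end{proof}

\subsection{Constructing an Assignment from a Tour}

\subsubsection*{From a Tour to a Marking}
\begin{proposition}\label{prop:marking}
From a tour with $j$ jumps in the digraph of a rail system, one can compute in
polynomial time a marking with at most $2j$ broken links.
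\end{proposition}
\begin{proof}
Give every vertex an \emph{in-slot} and an \emph{out-slot}, filled by the steps
of the tour that enter and leave it. A slot is \emph{loose} if it is filled by
a jump, so $2j$ slots are loose. We partition the slots among the couples and
triples. The outer couples of the $l$-th pair own the out-slot of $h_l$ and the
in-slot of $h_{l+1}$, respectively. An inner couple owns the slots of its
parity graph. A triple owns the out-slot of $w_0$, the in-slot of $w_3$, and
all slots of $w_1,w_2,P_1,P_2,P_3$.

A link is \emph{used} if it is a step of the tour. Each link has two
\emph{ends}, one at each of its stops. Under a marking, an end is \emph{wrong}
if its stop is on and the link is unused, or its stop is off and the link is
used. Every broken link has a wrong end. It therefore suffices to show:
\begin{quote}
A couple or triple that owns $k$ loose slots can be marked so that at most $k$
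ends at its stops are wrong.
\end{quote}
We use two observations.

(A) \emph{For an inner couple or a triple, the number of ends of used links at
its stops has the parity of $k$.} Indeed, it owns an even number of slots, and
a step along an arc other than a link fills two slots of the same owner.

(B) \emph{A parity graph without loose slots is passed by one of its two
traversals.} This is because $v^\bot$ has only two neighbours. The steps before
and after the traversal are arcs from and to the outside. The only such arc
into the entry of a stop, or out of its exit, is a link of that stop. Hence a
stop in this parity graph has both links used if the traversal runs from its
entry to its exit, and both unused otherwise.

\medskip\noindent
\textbf{Outer couples.} There are two ends, which compete for one slot. If
$k=0$, exactly one of the two links is used, and we switch its stop on. If
$k=1$, neither is used, and either marking has one wrong end.

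\medskip\noindent
\textbf{Inner couples.} If $k=0$, then (B) gives a marking without wrong ends.
Let $k\geq1$. Each of the four ends is wrong under exactly one of the two
markings, so some marking has at most two wrong ends. Exactly two ends lie at
the stop that is on, so by (A) the number of wrong ends has the parity of $k$.
It is therefore at most $k$.

\medskip\noindent
\textbf{Triples.} Call a stop \emph{mixed} if exactly one of its links is used.
Mark every other stop on if both its links are used, and off if neither is.
A mixed stop has one wrong end however it is marked, and by (B) its parity
graph has a loose slot. So if there are mixed stops, we mark them in any way
that leaves an odd number of stops on, and we are done.

If no stop is mixed, then $k$ is even by (A). If $k\geq2$, we reverse one mark
if necessary, which creates two wrong ends. If $k=0$, then by (B) the stops
marked off are those whose parity graphs have $0$-traversals. The equation arcs
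of the triple that lie on the tour leave $w_0$, enter $w_3$, and both enter and
leave $w_1$, $w_2$ and precisely these parity graphs. As the tour is a single
cycle, they form one path from $w_0$ to $w_3$. By Lemma~\ref{lem:even}, zero or
two stops are off, as required.
\end{proof}

\subsubsection*{From a Marking to an Assignment}
\begin{proposition}\label{prop:assignment}
From a marking of the rail system of $\cH$ with at most $2j$ broken links, one
can compute in polynomial time an assignment $\psi$ that leaves at most $j$
equations of $\cH$ unsatisfied.
\end{proposition}
\begin{proof}
Say that a stop on $R^l_b$ \emph{shows} the value $b$ if it is on, and $1-b$ if
it is off. Let $e(x)$ be the value shown by the extra stop of a contact $x$.
By~\eqref{eq:odd}, the values $e(x)$ satisfy all equations with three
variables.

Fix a circle, and let $\alpha(p)$ and $\beta(p)$ be the values shown at
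position $p$ on $R^l_1$ and $R^l_0$. Coupled stops show the same value, so
$\beta=\alpha\circ\mu$. In particular, $\alpha$ and $\beta$ agree at the
positions of contacts. Call a contact $x$ \emph{bad} if their values at both
positions of $x$ differ from $e(x)$, and let $s$ be the number of bad contacts
in the circle.

For a $0/1$-sequence $f$, let $\ch(f)$ be the number of $p$ with
$f(p)\neq f(p+1)$. Inserting an extra stop into a rail adds two changes of
value if the contact is bad, and none otherwise. So the two rails have exactly
\[
\ch(\alpha)+\ch(\beta)+2s
\]
broken links. We now use the submodular inequality
\[
\ch(\min(\alpha,\beta))+\ch(\max(\alpha,\beta))\leq\ch(\alpha)+\ch(\beta).
\]
It holds term by term: if the minimum or the maximum changes from $p$ to $p+1$,
then $\alpha$ or $\beta$ does, and if both change, then $\alpha$ and $\beta$
both do. Let $\gamma$ be whichever of $\min(\alpha,\beta)$ and
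$\max(\alpha,\beta)$ has fewer changes. Then $\ch(\gamma)+s$ is at most half
the number of broken links on the two rails. Moreover, $\gamma\circ\mu=\gamma$,
and $\gamma=\alpha=\beta$ at the positions of contacts.

Let $\psi$ give each checker the value of $\gamma$ at its position. Let it give
each contact $x$ the value of $\gamma$ at one of its two positions, chosen so
that $\psi(x)=e(x)$ unless $x$ is bad. Since $\gamma\circ\mu=\gamma$, all
matching equations hold and $\gamma(0)=\gamma(N+1)$. The cyclic sequence
$\psi(x_1),\ldots,\psi(x_{7t})$ arises from the cyclic sequence
$\gamma(0),\ldots,\gamma(N+1)$ by deleting entries, so at most $\ch(\gamma)$
circle equations fail. Finally, an equation with three variables can fail only
if it contains a bad contact. Summing $\ch(\gamma)+s$ over all circles gives
the bound $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:atsp}$(i)$}
Let $K=0$ and take the $(1,2)$--ATSP instance of $D_\cH$, in which a tour with
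$j$ jumps has length $84m+n+j$.

$(a)$ By Theorem~\ref{thm:hybrid}$(i)$, we may assume that the assignment is
constant on each circle. Choose the rail $R^l_b$ if the $l$-th circle has value
$b$. By~\eqref{eq:odd}, a triple has an even number of stops on chosen rails
exactly when its equation fails. Now apply Proposition~\ref{prop:tour}.

$(b)$ Apply Propositions~\ref{prop:marking} and~\ref{prop:assignment}.

For $K>0$, replace $h_1$ by a directed path with $K+1$ vertices, whose first
vertex takes over the in-slot and incoming arcs of $h_1$, and whose last vertex
takes over the out-slot and outgoing arcs. The tour of
Proposition~\ref{prop:tour} runs along this path. The proof of
Proposition~\ref{prop:marking} is unchanged, with the new slots left without
an owner. \qed

\section{Approximation Hardness of the $(1,4)$--ATSP Problem}
Call a set $X$ of vertices in a graph or digraph \emph{free} if no two of its
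vertices are adjacent, and $x\to y\to z$ with $y\in X$ and $x\neq z$ always
implies $x\to z$. Here an edge counts as two opposite arcs.

\begin{lemma}\label{lem:free}
Let $X$ be a free set in a graph or digraph with vertex set $V$. Then there is
a metric on $V$ with distances in $\{1,2,3,4\}$, asymmetric in the directed
case, in which every tour with $j$ jumps has length $2|V\setminus X|+2j$.
\end{lemma}
\begin{proof}
Put $p(x)=0$ for $x\in X$ and $p(x)=1$ otherwise. For $x\neq y$, put $J(x,y)=0$
if $x\to y$ and $J(x,y)=1$ otherwise, and define
\[
d(x,y)=p(x)+p(y)+2J(x,y).
\]
The lengths of tours are as claimed. We have $1\leq d(x,y)\leq4$ because no two
vertices of $X$ are adjacent. For distinct $x,y,z$,
\[
d(x,y)+d(y,z)-d(x,z)=2\bigl(p(y)+J(x,y)+J(y,z)-J(x,z)\bigr).
\]
This is nonnegative, since $p(y)=J(x,y)=J(y,z)=0$ implies $J(x,z)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:atsp}$(ii)$}
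In the digraph of part $(i)$, the $27m$ vertices $v^\bot$ form a free set.
By Lemma~\ref{lem:free}, a tour with $j$ jumps gets length $2(57m+n+K)+2j$.
So $(a)$ and $(b)$ follow from part $(i)$. \qed

\section{Approximation Hardness of the $(1,2)$--TSP Problem}
Let $D$ be a digraph with at least two vertices. To \emph{split} $D$, replace
every vertex $v$ by an undirected path $Q_v$ with at least three vertices and
with ends $v^-,v^+$, and add the \emph{chord} $v^-v^+$. Replace every arc
$(u,v)$ by the edge $u^+v^-$. Unless we say otherwise, $Q_v$ has exactly three
vertices.

\begin{lemma}\label{lem:split}
Let $G$ be obtained by splitting $D$. A tour of either of $D$ and $G$ can be
converted in polynomial time into a tour of the other with no more jumps.
\end{lemma}
\begin{proof}
Given a tour of $D$, run through each $Q_v$ from $v^-$ to $v^+$.

Conversely, take a tour of $G$ with $j$ jumps, and let $F$ be the set of edges
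of $G$ on it. We first arrange that $F$ contains every $Q_v$. Each edge of
$Q_v$ has an endpoint of degree two in $G$, so for $j=0$ this already holds.
For $j\geq1$, the set $F$ covers $G$ by $j$ disjoint paths, some possibly
single vertices. Add a missing edge of some $Q_v$. This creates at most one
cycle, and at most one vertex of degree three, which must be an end of $Q_v$.
If there is such a vertex, delete one of its two edges outside $Q_v$, taking
the one on the cycle if there is a cycle. If there is only a cycle, delete an
edge of it that lies in none of the paths $Q_u$. We again have at most $j$
disjoint paths, and we repeat until no edge of any $Q_v$ is missing.

Now $F$ contains no chord, so its edges outside the $Q_v$ have the form
$u^+v^-$ for arcs $(u,v)$. Hence each component of $F$, suitably oriented, runs
through all its paths $Q_v$ from $v^-$ to $v^+$. Contracting the $Q_v$ gives a
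Hamiltonian cycle of $D$ if $j=0$. Otherwise it gives a cover of $D$ by at most
$j$ disjoint directed paths, which we concatenate.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tsp}$(i)$}
Split the unpadded digraph $D_\cH$, giving $Q_{h_1}$ exactly $3+K$ vertices.
The resulting graph has $3(84m+n)+K$ vertices. By Lemma~\ref{lem:split},
properties $(a)$ and $(b)$ carry over from Theorem~\ref{thm:atsp}$(i)$. \qed

\section{Approximation Hardness of the $(1,4)$--TSP Problem}
Because of the chords, the middle vertices of the three-vertex paths $Q_v$ form
a free set in a split graph, and so does any subset of them.

\subsection{Proof of Theorem~\ref{thm:tsp}$(ii)$}
For $K=0$, split $D_\cH$ and let $X$ consist of all middle vertices. For
$K\geq1$, do the same, except that $Q_{h_1}$ gets $2+K$ vertices, none of them
in $X$. In both cases $2(84m+n)+K$ vertices lie outside $X$. By
Lemma~\ref{lem:free}, a tour with $j$ jumps gets length $336m+4n+2K+2j$. Again
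$(a)$ and $(b)$ carry over by Lemma~\ref{lem:split}. \qed

\section{Better Bounds from Bi-Wheels}
If only the approximation bounds are wanted, Proposition~\ref{prop:assignment}
can be skipped, because the instances of~\cite{KLS15} are essentially rail
systems already.

Such an instance consists of $n$ \emph{bi-wheels}. A bi-wheel has two cycles of
variables, with equations $x\oplus y=0$ along both cycles. Every seventh
variable is a contact. The other variables of one cycle are perfectly matched
to those of the other cycle by equations $x\oplus y=1$. The contacts are
partitioned into $m$ equations $x\oplus y\oplus z=1$, and there are $9m$
matching equations in all.

\begin{theorem}[{\cite[Section~4]{KLS15}}]\label{thm:kls}
For every $\eps\in(0,1/4)$, it is \NP-hard to decide for such an instance
whether some assignment satisfying all equations with two variables leaves at
most $\eps m$ equations unsatisfied, or all assignments leave at least
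$(1/2-\eps)m$ equations unsatisfied.
\end{theorem}
\noindent
As before, repeating the original equations lets us assume $n\leq\eps m$.

\subsection{Proof of Theorem~\ref{thm:biwheel}}
Cut each cycle open and add a new stop at either end. This turns a bi-wheel
into a pair of rails. The matching equations give the inner couples, and the
equations with three variables give the triples. The digraph of this system has
$12m$ parity graphs and $39m+n$ vertices.

In the first case of Theorem~\ref{thm:kls}, choose the rails whose variables
have value $1$. Proposition~\ref{prop:tour} gives a tour with at most $\eps m$
jumps. Conversely, given a tour with $j$ jumps, take the marking from
Proposition~\ref{prop:marking} and read ``on'' as $1$. An unsatisfied equation
is then either a broken link or one of the $2n$ equations that were cut. So in
the second case, $2j+2n\geq(1/2-\eps)m$, and $j\geq(1/4-2\eps)m$.

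By Lemmas~\ref{lem:free} and~\ref{lem:split}, the four problems get the bases
$cm+O(n)$ with $c=39$, $54$, $117$ and $156$, and a jump costs $\lambda=1$,
$2$, $1$ and $2$, respectively. The ratios tend to $1+\lambda/(4c)$. For the
MAX--$(0,1)$--ATSP problem, the ratio tends to $39/(39-1/4)$. \qed

\section{Further Research}
Propositions~\ref{prop:tour} and~\ref{prop:marking} hold for arbitrary rail
systems, so better bounds can be sought without looking at tours at all.
A marking satisfies every couple exactly, whereas the amplifiers used above
were designed to withstand violated matching equations as well. It would be
interesting to know how few couples per triple suffice for an amplifier that
exploits this difference.

\end{document}
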